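# The turning point for attractors in sequence processing neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The period and relaxation time of attractors are studied rigorously in the fully connected sequence processing network with $N$ neurons and $q=\alpha N$ patterns. A turning point is found at $1/\alpha=\ln N+O(\ln\ln N)$. Below it, all states near the stored patterns end on one attractor of period exactly $q$, even when this attractor contains many wrong spins. The load so reached is four times the known error-free capacity. If $\alpha\ln N\to a<1$, the relaxation time from a stored pattern is a step function of $a$ with jumps at $1/2,3/4,7/8,\dots$ Above the turning point this time is unbounded, and nearby trajectories stay apart for $e^{1/(8\alpha)}$ steps.

## 1. Introduction

The Hopfield model [1] stores patterns as fixed points. With asymmetric Hebbian couplings it can store a cycle of $q$ patterns instead [2]. Chen, Wang and Yang [3] simulated this network with 50 to 150 neurons. They found a turning point $\alpha_c\approx0.13$–$0.17$ of the loading ratio. Below it the mean period is $q$, and above it the mean period grows rapidly. They also reported that the mean relaxation time grows exponentially with $\alpha$.

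Generating functional methods give the capacity $\alpha\approx0.269$ [4], the transient overlaps [5], and extensions to many-body couplings [6]. These describe overlaps as $N\to\infty$, and they do not determine when the microscopic state repeats. The closest rigorous result is that of Chaudhry et al. [7]. The patterns themselves form a cycle up to $q\sim N/(4\ln N)$, and a given transition is free of errors up to $q\sim N/(2\ln N)$. These values parallel those for the symmetric model [8], whose basins and residual errors were treated by Komlós and Paturi [9] and Newman [10].

In this paper we prove that the period remains exactly $q$ up to $q\sim N/\ln N$, we determine the relaxation time in that range, and we prove that rapid convergence to a single cycle fails beyond it. The mechanism is a square-root law for the distance between two trajectories. Such laws are familiar from mean-field treatments of asymmetric networks [11–13]. Here the law is proved for binary Hebbian couplings, down to distances of a few spins. Lemmas 1 and 2 follow the approach of [9,10]. Conditioning on past iterates is in the spirit of Bolthausen's method [14], but binary patterns require a different construction.

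## 2. Model definition

The patterns $\xi^\mu\in\{-1,1\}^N$, $\mu\in\mathbb Z_q$, have independent uniform entries. We use the undiluted model of [3]:

$$x(t+1)=F(x(t)),\qquad F(x)_i=\operatorname{sgn}(Jx)_i,\qquad J=\frac1N\sum_{\mu}\xi^{\mu+1}(\xi^\mu)^{\mathsf T},\tag{1}$$

with $\operatorname{sgn}0=1$. The law of the model is invariant under cyclic shifts of $\mu$.

Put $\Lambda=1/\alpha=N/q$. Throughout we assume

$$\Lambda_0\le\Lambda\le5\ln N,$$

where $\Lambda_0$ is a large absolute constant. Small fixed loads are therefore included, and the excluded loads below $1/(5\ln N)$ lie in the error-free range of [7].

The letters $c,C$ denote positive absolute constants, and $f\lesssim g$ means $f\le\Lambda^Cg$. An event is *likely* if its probability is at least $1-C/\Lambda$.

## 3. The performance parameters

The overlaps and the stabilities of the patterns are

$$m^\mu(x)=\frac{\xi^\mu\cdot x}{N},\qquad Z_i^\mu=\xi_i^{\mu+1}(J\xi^\mu)_i .$$

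As in [3], the relaxation time $r$ of an initial state is the first time at which its trajectory is on a periodic orbit, and $p$ is the period of that orbit. We write $\operatorname{dist}$ for Hamming distance. Let $\mathcal U_\mu$ be the ball of radius $\delta N$ about $\xi^\mu$, where $\delta$ is the absolute constant of Lemma 2. A spin of $x(t)\in\mathcal U_t$ is *wrong* if it differs from that of $\xi^t$.

Three scales govern the results:

$$K=Ne^{-\Lambda/2},\qquad B=Ne^{-\Lambda},\qquad D_t=N\exp\!\big[-(1-2^{-t-1})\Lambda\big].\tag{2}$$

They satisfy $D_0=K$, $D_{t+1}=\sqrt{BD_t}$ and $D_t\downarrow B$.

Heuristically, about $K$ neurons have a field near zero at each step. Reversing $D$ spins changes each field by about $\sqrt{D/N}$. It therefore reverses about $K\sqrt{D/N}=\sqrt{BD}$ spins at the next step, and differences die out when $B\ll1$.

## 4. Analytical results

Put $n=2\lceil\log_{3/2}\Lambda\rceil$.

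**Theorem 1 (period).** If $B\le\Lambda^{-C}$, the following is likely. Exactly one periodic orbit meets $\bigcup_\mu\mathcal U_\mu$. Its period is $q$, and it attracts every state of this union. Every state of $\mathcal U_0$ has $r\le n$. If $K\ge\Lambda^{12}$, the state of the orbit in $\mathcal U_0$ has at least $K\Lambda^{-11}$ wrong spins.

**Theorem 2 (relaxation time).** Start from $\xi^0$, and let $t\ge0$ be an integer.

(a) If $D_t\le\Lambda^{-C}$, then $r\le t$ is likely.

(b) If $D_t\ge\Lambda^C\max(1,B)$, then $r>t$ is likely.

**Theorem 3 (above the turning point).** Let $B\ge\Lambda^{28}$, $T=\lfloor e^{\Lambda/8}\rfloor$ and $H=B\Lambda^{-23}$. Obtain $z$ and $z'$ independently from $\xi^0$ by reversing $\lfloor B\rfloor$ uniformly chosen spins. It is likely that the patterns are such that

$$P_{z,z'}\big(F^Tz=F^Tz'\big)\le e^{-H},\qquad P_z(r\le T)^2\le\mathcal N e^{-H}.$$

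Here $q\mathcal N$ is the total length of the periodic orbits in $\bigcup_\mu\mathcal U_\mu$. Thus either this total length is at least $qe^{H/2}$, or $r>T$ for all but a fraction $e^{-H/4}$ of the states $z$.

Suppose $\alpha\ln N\to a$. Substitution in (2) gives the following conclusions, with probability tending to one.

- If $1/5<a<1$ and $a\notin\{1/2,3/4,7/8,\dots\}$, the trajectory from a stored pattern has
$$p=q,\qquad r=\Big\lfloor\log_2\frac1{1-a}\Big\rfloor .$$
- If $a\ge1$, its relaxation time exceeds any fixed bound.
- If $a>1$, Theorem 3 holds with $T=N^{1/(8a)+o(1)}$ and $H=N^{1-1/a+o(1)}$.

Besides the inequalities of Hoeffding and Chernoff, the proofs use three published facts.

- **(BE)** [15] Let $S=\sum X_k$ be a sum of independent centred vectors in dimension one or two, with invertible covariance $\Sigma$. On convex sets, its law differs from the centred Gaussian law of covariance $\Sigma$ by at most $C\sum E|\Sigma^{-1/2}X_k|^3$.
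- **(Cr)** [16] Let $S$ be a sum of independent centred variables, with total variance $v$ and each term bounded by $\kappa\sqrt v$. Then $P(S>x\sqrt v)=(1-\Phi(x))(1+O(\kappa x^3))$ for $1\le x\le c\kappa^{-1/3}$, where $\Phi$ is the normal distribution function.
- **(Op)** [17] The $N\times q$ pattern matrix has norm at most $C\sqrt N$ with probability at least $1-2e^{-N}$.

A sum $Y$ of independent signs, normalized to variance one, satisfies $Ee^{\theta Y^2/2}\le(1-\theta)^{-1/2}$ for $0\le\theta<1$. For $k$ independent such sums it follows that

$$P\Big(\sum_jY_j^2\ge4k\Big)\le(\sqrt2/e)^k.\tag{3}$$

### 4.1 Bounds on the couplings

Write $\ell(s)=\ln(eN/s)$.

**Lemma 1.** Let $M$ be the sum of a fixed subset of the terms of $J$, or a conditional expectation of such a sum. It is likely that, for all $1\le s\le N$ and all $u,v\in\{0,\pm1\}^N$ with at most $s$ nonzero entries,

$$|v\cdot Mu|\le C|u||v|\sqrt{s\ell(s)/N}.\tag{4}$$

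For any matrix satisfying (4), if $\operatorname{dist}(x,y)\le s$ and $\eta^2\ge Cs\ell(s)/N$, then

$$\#\{i:|(M(x-y))_i|\ge\eta\}\le C\frac{s^2\ell(s)}{N\eta^2}.\tag{5}$$

*Proof.* Divide the terms into three classes so that no pattern occurs twice in a class. The contribution $S$ of one class to $Nv\cdot Mu/(|u||v|)$ is a sum of independent products of two independent normalized sums of signs. Hence $Ee^{\theta S}\le e^{q\theta^2}$ for $|\theta|\le1/2$. Jensen's inequality gives the same bound for conditional expectations.

Taking $\theta=\pm\sqrt{w/N}/5$ yields $P(|S|\ge6\sqrt{Nw})\le2e^{-w}$ for $w\le6N$. Choose $w=6s\ell(s)$. There are at most $e^{4s\ell(s)}$ pairs $(u,v)$, and $s\ell(s)\ge\ln N$. A union bound over integer $s$ proves (4), and monotonicity of $s\ell(s)$ extends it to real $s$.

For (5), let $k$ be the smaller of $\lfloor s\rfloor$ and the number to be bounded. Take $u=(x-y)/2$, and let $v$ be the signs of $Mu$ on $k$ of the counted sites. Then (4) gives $k\le Cs^2\ell(s)/(N\eta^2)$. The condition on $\eta$ makes this smaller than $\lfloor s\rfloor$, so $k$ is the full count. ∎

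**Lemma 2.** There is $0<\delta<1/6$ for which the following is likely. The balls $\mathcal U_\mu$ are disjoint, and $F(\mathcal U_\mu)\subset\mathcal U_{\mu+1}$ for every $\mu$. Moreover, $\operatorname{dist}(x,\xi^\mu)\le s\le\delta N$ implies

$$\operatorname{dist}(F(x),\xi^{\mu+1})\le\#\{i:Z_i^\mu\le\tfrac18\}+\tfrac12N(s/N)^{3/2}.\tag{6}$$

*Proof.* Disjointness follows from Hoeffding's inequality. Inequality (6) follows from (5) with $\eta=1/8$, once $\delta$ is small. By (3), it is likely that $\sum_{\nu\ne\mu}m^\nu(\xi^\mu)^2\le4\alpha$ for all $\mu$. Then (Op) gives $|J\xi^\mu-\xi^{\mu+1}|^2\le C\alpha N$. The count in (6) is thus at most $C\alpha N\le\delta N/2$, which proves the inclusion. ∎

The same argument applies to a probe that has overlap $m>0$ with $\xi^0$ and is independent of the other patterns. It is likely to have at most $C\alpha N/m^2$ wrong spins after one step. Theorem 1 therefore also covers such probes when $m\ge C\sqrt\alpha$.

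**Lemma 3.** For all $i,j$ and $t\ne t'$,

$$Ee^{-\Lambda Z_i^t}\le Ce^{-\Lambda/2},\qquad Ee^{-\Lambda(Z_i^t+Z_j^{t'})}\le Ce^{-\Lambda}.$$

*Proof.* We have

$$Z_i^t=1+\frac1N\sum_{\mu\ne t}\sum_k\xi_i^{t+1}\xi_i^{\mu+1}\xi_k^\mu\xi_k^t .$$

Condition on $\xi^t$, $\xi^{t'}$ and all entries of neurons $i,j$, and put $\gamma=|m^{t'}(\xi^t)|+2/N$. In $Z_i^t+Z_j^{t'}-2$, the terms with $k\in\{i,j\}$ or $\mu\in\{t,t'\}$ have total modulus at most $4\alpha+2\gamma$. The other terms form a weighted sum of independent signs, with variance at most $2\alpha(1+\gamma)$.

The conditional exponential moment is therefore at most $\exp(-\Lambda+4+3\Lambda\gamma)$. Since $Ee^{3\Lambda\gamma}\le C$, the second bound follows. The first follows in the same way by conditioning on $\xi^t$ and neuron $i$. ∎

### 4.2 Hiding part of the disorder

We follow trajectories during times $0,\dots,T$, in one of two windows.

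- The *short* window has $T=\lceil7\ln\Lambda\rceil$ and $g=\lceil\Lambda^42^T\rceil$.
- The *long* window, used only when $B\ge1$, has $T=\lfloor e^{\Lambda/8}\rfloor$ and $g=\lceil\Lambda^4T\rceil$.

In both cases $\Lambda^4T\le g\lesssim T$ and $T\le\min(e^{\Lambda/8},N^{1/8})$. In the short window $T,g\lesssim1$.

Partition the neurons into fixed groups of sizes between $g$ and $2g$. Put $W=\{0,\dots,T+1\}$. Choose a set $R$ of $\rho=\lfloor N/\Lambda^5\rfloor$ pattern indices such that $W$, $R$ and $R-1$ are disjoint. Let $\sigma=\sqrt{\rho/N}$, which is approximately $\Lambda^{-5/2}$.

Let $\mathcal G$ be the $\sigma$-field generated by the patterns outside $R$ and by the sums

$$\sum_{j\in G}\xi_j^\nu\xi_j^t\qquad(\nu\in R,\ t\in W,\ G\text{ a group}).\tag{7}$$

Given $\mathcal G$, the blocks $(\xi_j^\nu)_{j\in G}$ are independent over all pairs $(G,\nu)$. We call the blocks of $G$ its *hidden data*. All overlaps $m^\mu(\xi^t)$ with $t\in W$ are determined by $\mathcal G$.

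Put $b_i^\nu=E[\xi_i^\nu\mid\mathcal G]$. Obtain $\hat J$ from $J$ by replacing each left factor $\xi^\nu$, $\nu\in R$, by $b^\nu$. Then

$$(Jx)_i=(\hat Jx)_i+\sum_{\nu\in R}(\xi_i^\nu-b_i^\nu)\,m^{\nu-1}(x).\tag{8}$$

Since $R-1$ is disjoint from $R$, the replaced terms are the conditional expectations of the original ones. So $\hat J$ is a sum of two matrices of the kind in Lemma 1, and it is likely to satisfy (4) and (5). For $0\le t\le T$ put

$$\bar Z_i^t=E[Z_i^t\mid\mathcal G]=\xi_i^{t+1}(\hat J\xi^t)_i .$$

By Jensen's inequality, Lemma 3 also holds for $\bar Z$.

We use three definitions.

- A neuron is *free* if $\sum_{\nu\in R}(b_i^\nu)^2\le\rho/\Lambda$. It then has $|b_i^\nu|\le1/2$ for all but $4\rho/\Lambda$ indices.
- A neuron is *weak at $t$* if $\bar Z_i^t\le3/\Lambda$.
- A state is *close at $t$* if its distance from $\xi^t$ is at most $K_*=\Lambda^2TK$.

For close states $x,y$ at distance $D\ge1$, write

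$$A_\nu=\frac{\xi^{\nu-1}\cdot x}{\sqrt N},\qquad U_\nu=\frac{\xi^{\nu-1}\cdot(x-y)}{2\sqrt D}\qquad(\nu\in R).$$

**Lemma 4.** The following statements are likely.

(a) For all $t\le T$ and all close states, $\sum A_\nu^2\le4\rho$ and $\sum U_\nu^2\le4\rho$. At least $c\rho$ indices have $A_\nu\in[\frac12,2]$. If $D\ge\Lambda^6$, each of the two boxes $[\frac12,2]\times\pm[\frac12,2]$ contains $(A_\nu,U_\nu)$ for at least $c\rho$ indices.

(b) At most $K_*/2$ pairs $(i,t)$ have $\min(Z_i^t,\bar Z_i^t)\le3/\Lambda$. At most $B$ pairs have $|Z_i^t-\bar Z_i^t|\ge1/\Lambda$. The number of groups containing weak neurons at two different times is $\lesssim T^3B$.

(c) In the short window, at most $B$ neurons are not free.

(d) If $K\ge\Lambda^{12}$, then for each $t\le T$ at least $K\Lambda^{-10}$ groups contain a free neuron with $|\bar Z_i^t|\le\sigma$.

*Proof.* (a) Condition on the patterns in $W$ and fix $t,x,y$. The pairs $(A_\nu,U_\nu)$ are independent and identically distributed. Also

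$$A_\nu=\sqrt{D/N}\,U_\nu+\sqrt{1-D/N}\,A_\nu',$$

where $A'_\nu$ is a normalized sum of signs independent of $U_\nu$. Since $D/N$ is small, the central limit theorem gives each required set probability at least $c$. By (3) and Chernoff's inequality, each assertion fails with probability at most $e^{-c\rho}$. There are at most $(T+1)e^{2(1+\Lambda)K_*}$ triples $(t,x,y)$, and the logarithm of this number is much smaller than $\rho$.

(b) By Lemma 3, the first and third counts have expectations at most $CTK$ and $CgT^2B$. For the second count, apply Hoeffding's inequality to (8), given $\mathcal G$, on the $\mathcal G$-measurable event (a). Each pair has probability at most $2e^{-\Lambda^3/8}$. Markov's inequality gives all three statements.

(c) Call two neurons of a group twins if they agree in every pattern of $W$. A given neuron has on average at least $\Lambda^4/5$ twins. It has at least $\Lambda^2$ twins except with probability $e^{-c\Lambda^4}$.

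Permuting twins preserves (7), so $b_i^\nu$ is the conditional expectation of the average of $\xi_j^\nu$ over the twin class of $i$. Given the patterns in $W$, a neuron with $\Lambda^2$ twins therefore has $E(b_i^\nu)^2\le\Lambda^{-2}$. Its variables $b_i^\nu$ are independent over $\nu$, so it is free except with probability $e^{-c\rho/\Lambda^2}$. The expected number of neurons that are not free is at most $2Ne^{-\Lambda^2}$, and Markov's inequality applies.

(d) Given the patterns in $W$, the sums (7) for one pair $(G,\nu)$ have entropy at most $(T+2)\ln(2g+1)$. The signs $\xi_j^\nu$ are independent, so their mutual informations with these sums add up to at most this entropy. By Pinsker's inequality each mutual information is at least $\frac12E(b_j^\nu)^2$. The average of $E(b_j^\nu)^2$ over a group is thus at most $C\Lambda^{-3}$.

Fix a union $I$ of groups with $N\Lambda^{-7}\le|I|\le2N\Lambda^{-7}$. By Markov's inequality, it is likely that three quarters of $I$ are free.

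For $\mu\ne t$, split $m^\mu(\xi^t)=m_I^\mu+m_O^\mu$ into the contributions from inside and outside $I$. For $i\in I$ write

$$\bar Z_i^t=1+X_i+Y_i+V_i,\qquad X_i=\xi_i^{t+1}\sum_{\mu+1\notin W\cup R}\xi_i^{\mu+1}m_O^\mu .$$

Here $Y_i$ collects the other terms containing $m_O$, and $V_i$ collects the terms containing $m_I$.

Both $Y_i$ and $V_i$ are conditional expectations, given $\mathcal G$, of the corresponding parts of $Z_i^t$. The first part is $1/N$ times a sum of at most $2\rho N$ independent signs. The second is $1/N$ times a sum of at most $q|I|$ independent signs, plus the self-coupling term. That term has the modulus of $1/N$ times a sum of $q-1$ independent signs. Jensen's inequality transfers the exponential moment bounds of these parts, and gives

$$P(|Y_i|>1/\Lambda)+P(|V_i|>\sigma/2)\le Ce^{-c\Lambda^3}.$$

It is therefore likely that at most $B$ pairs $(i,t)$ violate one of these two bounds.

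Now condition on all entries except the $\xi_i^\mu$ with $i\in I$ and $\mu\notin W\cup R$. This fixes $b$, $Y$ and $m_O$, and makes the $X_i$ independent. Their common variance $v=\sum_{\mu+1\notin W\cup R}(m_O^\mu)^2$ has mean $\alpha(1-O(\Lambda^{-4}))$ and variance at most $2q/N^2$. By the inequalities of Chebyshev and Hoeffding, it is likely that for all $t$

$$v=\alpha(1+O(1/\Lambda)),\qquad\max_{\mu\neq t}|m_O^\mu|\le N^{-1/2}\ln N .$$

If $|Y_i|\le1/\Lambda$, the condition $|1+X_i+Y_i|\le\sigma/2$ asks $X_i/\sqrt v$ to lie in an interval of length of order $\Lambda^{-2}$. The centre of this interval has square $\Lambda+O(1)$. By (Cr), whose relative error is $O(N^{-1/3})$ here, the condition has probability at least $\varepsilon=c\Lambda^{-2}e^{-\Lambda/2}$.

At least $|I|/2$ neurons of $I$ are free and have $|Y_i|\le1/\Lambda$. Since $2g\varepsilon\le1$, a group with $k$ of them contains one satisfying the condition with probability at least $k\varepsilon/2$. By Chernoff's inequality at least $cK\Lambda^{-9}$ groups contain one, except with probability $e^{-c\Lambda^3}$. Take a union bound over $t$, and discard the at most $B$ groups with some $|V_i|>\sigma/2$. This proves (d). ∎

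Let $\mathcal E$ be the likely event on which Lemma 4 holds and both $J$ and $\hat J$ satisfy (4). It does not depend on any initial state.

### 4.3 One step of the dynamics

Consider two trajectories $x(t)$ and $y(t)$. Each starts at some time $t_0$ in the window from $\xi^{t_0}$, with a prescribed set of at most $B$ spins reversed. A trajectory is ignored before its starting time.

Call a group *opened* at time $t$ if it has contained a wrong spin of either trajectory at some time up to $t$. Let $\mathcal F_t$ be generated by $\mathcal G$, the list of opened groups and their hidden data.

A state that agrees with $\xi^{t'}$ outside the opened groups has all its overlaps determined by $\mathcal F_t$. By induction using (8), $\mathcal F_t$ determines both trajectories up to time $t$, their overlaps, and their images under $\hat J$.

For an unopened group $G$, let $Q_G$ be the set of hidden data for which (8), with these recorded quantities inserted, produces no wrong spin in $G$ up to time $t$. Changing the hidden data of the unopened groups within their sets $Q_G$ leaves the whole history unchanged, again by induction on time. The actual data always lie in these sets. Hence:

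> Given $\mathcal F_t$, the unopened groups are independent. Each has its law given $\mathcal G$, further conditioned on $Q_G$.

We call the law given $\mathcal G$ the *prior*. An unopened group is *ready* at $t$ if, for all its neurons $j$,

$$\xi_j^{t'+1}(\hat Jx(t'))_j\ge1/\Lambda\quad(t'<t),\qquad|(\hat J(x(t)-\xi^t))_j|\le\sigma,$$

and the same holds for $y$. Readiness is determined by $\mathcal F_t$.

**Lemma 5.** On $\mathcal E$, for every $t\le T$:

(a) Both trajectories are close at $t$.

(b) With $\lesssim T^3B$ exceptions, every neuron with $\xi_i^{t+1}(Jx(t))_i\le1/\Lambda$ is weak at $t$, and likewise for $y$.

(c) With $\lesssim T^3B$ exceptions, every group containing a neuron weak at $t$ is ready.

(d) For a ready group, $Q_G$ has prior probability at least $1-e^{-\Lambda^2}$.

*Proof.* If $x$ is close at $t$, then (5) shows that $J(x-\xi^t)$ and $\hat J(x-\xi^t)$ have $\lesssim T^2B$ entries of modulus at least $\sigma$. This number is below $K_*/2$. Lemma 4(b) now gives (a) by induction.

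Call a neuron irregular at $t$ if it is one of these entries for either trajectory, or if $|Z_i^t-\bar Z_i^t|\ge1/\Lambda$. The number of irregular pairs $(i,t)$ in the window is $\lesssim T^3B$. A neuron that is neither irregular nor weak at $t$ satisfies

$$\xi_i^{t+1}(Jx(t))_i>2/\Lambda-\sigma>1/\Lambda,\qquad\xi_i^{t+1}(\hat Jx(t))_i>1/\Lambda .$$

This proves (b). For (c), discard the groups that contain an initially reversed spin, an irregular neuron, or weak neurons at two different times. The remaining groups with a neuron weak at $t$ are ready.

For (d), a wrong spin would require the sum in (8) to have modulus at least $1/\Lambda$. Lemma 4(a) gives $\sum_\nu m^{\nu-1}(x)^2\le4\sigma^2$. Hoeffding's inequality bounds the total prior probability by $CgTe^{-\Lambda^3/8}$. ∎

Below, we condition only on histories that can occur on $\mathcal E$. Every property used in the conditional estimates is determined by $\mathcal F_t$. Averaging therefore bounds the probability that $\mathcal E$ holds and the estimate fails. We never condition on $\mathcal E$ itself.

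**Lemma 6 (upper bounds).** Use the short window and fix numbers $0\le\eta_t\le1/\Lambda$. It is likely that, for all $t<T$,

$$\#\{i:|(Jy(t))_i|\le\eta_t\}\lesssim K\eta_t+\sqrt B+B,\tag{9}$$

$$\operatorname{dist}(x(t+1),y(t+1))\lesssim\sqrt{B\operatorname{dist}(x(t),y(t))}+B.\tag{10}$$

*Proof.* By Lemmas 4(c) and 5, with $\lesssim B$ exceptions every neuron counted in (9) or (10) is weak, free and in a ready group. There are $\lesssim K$ such neurons. For each of them, conditional probabilities are at most twice the prior ones.

For such a neuron, at least $c\rho$ indices have $|b_i^\nu|\le1/2$ and $A_\nu\in[\frac12,2]$, with $A_\nu$ computed for $y(t)$. Condition on the other terms of (8) and apply (BE). Under the prior, for any $\eta\geq 0$,

$$P\big(|(Jy(t))_i|\le\eta\big)\le C(\eta/\sigma+\rho^{-1/2})\lesssim\eta+N^{-1/2}.\tag{11}$$

The conditional expectation of the remaining count in (9) is thus $\lesssim K\eta_t+\sqrt B$.

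For (10), let $D=\operatorname{dist}(x(t),y(t))\ge1$ and $d_i=|(\hat J(x(t)-y(t)))_i|$. The two outputs at $i$ can differ only if $|(Jy(t))_i|\le|(J(x(t)-y(t)))_i|$. By (8), Lemma 4(a) and Hoeffding's inequality, the right side is at most $d_i+\sqrt{D/N}$, except with prior probability $e^{-\Lambda^2}$.

Apply (4) with $s=2K_*$ and with $v$ supported on the weak neurons. This gives

$$\sum_{i\text{ weak}}d_i\lesssim K\sqrt{D/N}=\sqrt{BD}.$$

By (11), the conditional expectation of the remaining count in (10) is $\lesssim\sqrt{BD}+B$. Markov's inequality with a factor $\Lambda^2$, and a union bound over $t$, finish the proof. ∎

**Lemma 7 (lower bounds).** Use either window and let $K\ge\Lambda^{12}$ and $t<T$. Condition on a history $\mathcal F_t$ that can occur on $\mathcal E$.

(a) Each trajectory has at least $K\Lambda^{-11}$ wrong spins at time $t+1$, except with probability $\exp(-K\Lambda^{-11})$.

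(b) If $D=\operatorname{dist}(x(t),y(t))\ge\max(\Lambda^6,Ne^{-2\Lambda})$, the next distance is at least $\Lambda^{-11}\sqrt{BD}$, except with probability $\exp(-\Lambda^{-11}\sqrt{BD})$.

*Proof.* We have $T^3B\le Ke^{-\Lambda/8}$. By Lemmas 4(d) and 5(c), at least $K\Lambda^{-10}/2$ ready groups contain a free neuron $i$ with $|\bar Z_i^t|\le\sigma$. Choose one in each such group. It satisfies $|(\hat Jx(t))_i|\le2\sigma$.

For (b), select the indices $\nu$ with $|b_i^\nu|\le1/2$ and with $(A_\nu,U_\nu)$ in one of the two boxes of Lemma 4(a). Put

$$(S_1,S_2)=\rho^{-1/2}\sum_{\nu\text{ selected}}(\xi_i^\nu-b_i^\nu)(A_\nu,U_\nu).$$

Each box supplies at least $c\rho$ indices, so the prior covariance of this vector has its eigenvalues between $c$ and $C$. By (8),

$$(Jx(t))_i=h_1+\sigma S_1,\qquad(J(x(t)-y(t)))_i=h_2+2\sigma\sqrt{D/N}\,S_2 .$$

Under the prior, $(h_1,h_2)$ is independent of $(S_1,S_2)$. Chebyshev's inequality gives $|h_1|\le6\sigma$ with probability at least $3/4$.

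Fix such a value and suppose $h_2\ge0$; the other case is its mirror image. On the rectangle

$$0<h_1+\sigma S_1<\sigma\sqrt{D/N},\qquad1<S_2<2,$$

the field in $x(t)$ is positive and the field in $y(t)$ is negative. This rectangle lies in a bounded region of the $(S_1,S_2)$ plane and has area $\sqrt{D/N}$. By (BE) and Lemma 5(d), the conditional probability that the outputs differ is at least

$$c\sqrt{D/N}-C\rho^{-1/2}-e^{-\Lambda^2}.$$

The assumptions on $D$ make the last two terms negligible against the first. These events are independent across the groups, and their expected number is at least $c\Lambda^{-10}\sqrt{BD}$. Chernoff's inequality proves (b).

For (a), select the indices with $|b_i^\nu|\le1/2$ and $A_\nu\in[\frac12,2]$. The one-dimensional form of the same argument makes each chosen neuron wrong with probability at least $c$. Chernoff's inequality applies again. ∎

The next lemma passes from one trajectory to a whole ball.

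**Lemma 8.** In the short window, it is likely that $\operatorname{dist}(F^tz,F^t\xi^0)\lesssim B$ for all $z\in\mathcal U_0$ and all $n\le t\le T$.

*Proof.* By Lemma 3, it is likely that $\#\{i:Z_i^t\le1/8\}\le\frac14Ne^{-\Lambda/3}$ for every $t\le T$. By (6), a bound $f$ on the fraction of wrong spins then becomes $\max(f^{3/2},\frac12e^{-\Lambda/3})$ after one step. At time $n/2$, all trajectories from $\mathcal U_0$ are therefore within $Ne^{-\Lambda/3}$ of $y(n/2)$, where $y(t)=F^t\xi^0$.

Let $B_1=\Lambda^{C_1}B$, with $C_1\ge4$ a large constant. Define the deterministic sequences

$$s_{n/2}=Ne^{-\Lambda/3},\qquad s_{t+1}=(B_1s_t^2)^{1/3},\qquad\eta_t=\Big(\frac{s_t^2}{NK}\Big)^{1/3}.$$

Then $s_t\ge B_1$ and $\eta_t\le e^{-\Lambda/18}$. Also

$$K\eta_t=\frac{s_t^2}{N\eta_t^2}=(Bs_t^2)^{1/3}.$$

Suppose $\operatorname{dist}(F^tz,y(t))\le s_t$. If $s_t<1$, the trajectories have merged. Otherwise, a neuron at which the next states differ has either $|(Jy(t))_i|\le\eta_t$ or $|(J(F^tz-y(t)))_i|\ge\eta_t$.

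The first kind is counted by (9). The second is counted by (5), whose hypothesis holds because $s_t/B\ge\Lambda^4$ and $\ell(s_t)\le1+\Lambda$. Since $s_t\ge\max(1,B)$, both counts are $\lesssim(Bs_t^2)^{1/3}$. For $C_1$ large, the next distance is thus at most $s_{t+1}$, uniformly in $z$.

Finally, $\ln(s_t/B_1)$ is at most $\Lambda$ at time $n/2$ and is multiplied by $2/3$ at each step. So $s_t\le eB_1$ for $t\ge n$. ∎

### 4.4 Proofs of the theorems

*Proof of Theorem 1.* If $B\le\Lambda^{-C}$, the bound of Lemma 8 is less than one. Hence $F^n$ is constant on $\mathcal U_0$. Since $n\le q$, Lemma 2 shows that $F^q$ is a constant map of $\mathcal U_0$ into itself, so it has exactly one fixed point there.

The orbit of this point visits the $q$ disjoint balls in turn, so its period is $q$. Every state of $\mathcal U_0$ is on it after $n$ steps, and every state of another ball enters $\mathcal U_0$. The statement on wrong spins follows from Lemma 7(a), applied to $F^n\xi^0$, and cyclic symmetry. ∎

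*Proof of Theorem 2.* Use the short window. Start $y$ from $\xi^0$ at time $0$, and start $x$ from $\xi^n$ at time $n$. By cyclic symmetry it suffices to study the relaxation time of $x$. Put $\Delta_k=\operatorname{dist}(x(n+k),y(n+k))$. The window contains all times $n+k$ with $k\le\lceil\log_2\Lambda\rceil$.

(a) Since $D_{\lceil\log_2\Lambda\rceil}\le2B\le2D_t$, we may assume $t\le\lceil\log_2\Lambda\rceil$, after adjusting $C$. Also $B\le D_t$, so Theorem 1 applies and $y(n)$ is periodic.

Lemma 5(a) gives $\Delta_0\lesssim D_0$. As $B<1$, inequality (10) gives $\Delta_{k+1}\lesssim\sqrt{B\Delta_k}$; this is trivial if $\Delta_k=0$. The square root prevents the powers of $\Lambda$ from accumulating, so $\Delta_k\lesssim D_k$ with a fixed exponent. Hence $\Delta_t=0$, and $x(n+t)$ is periodic.

(b) The hypothesis implies $t\le\log_2\Lambda$ and $K\ge\Lambda^{12}$. Lemma 7(a) gives $\Delta_0\ge\Lambda^{-11}D_0$. By induction, Lemma 7(b) gives

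$$\Delta_k\ge\Lambda^{-22}D_k\qquad(k\le t).$$

Its hypothesis holds at each step because $D_k\ge D_t\ge\Lambda^C\max(1,B)$. Each step fails with probability at most $e^{-\Lambda^6}$.

Suppose $x(n+t)$ were periodic. By Lemma 2, going back $n+t$ steps along its periodic orbit would give $z\in\mathcal U_0$ with $F^{n+t}z=x(n+t)$. Lemma 8 would then give $\Delta_t\lesssim B$. For $C$ large this contradicts the lower bound, so $r>t$. ∎

*Proof of Theorem 3.* Use the long window. The two random sets of $\lfloor B\rfloor$ sites share more than half their elements with probability at most $(2e^{-\Lambda/2})^{\lfloor B\rfloor}\le e^{-B}$. Otherwise the initial distance is at least $\lfloor B\rfloor$.

By Lemma 7(b), a distance of at least $\Lambda^{-22}B$ stays at least $\Lambda^{-22}B$ for one more step, except with probability $\exp(-\Lambda^{-22}B)$. Therefore

$$E\big[\mathbf 1_{\mathcal E}\,P_{z,z'}(F^Tz=F^Tz')\big]\le e^{-B}+T\exp(-\Lambda^{-22}B)\le\exp(-\Lambda^{-22}B/2).$$

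Markov's inequality proves the first assertion.

By Lemma 2, $F$ maps the periodic states of each ball bijectively onto those of the next, so each ball contains $\mathcal N$ of them. The event $r\le T$ means that $F^Tz$ is one of the $\mathcal N$ periodic states in $\mathcal U_T$. The Cauchy–Schwarz inequality gives

$$P_z(r\le T)^2\le\mathcal N\sum_wP_z(F^Tz=w)^2\le\mathcal Ne^{-H}.\qquad∎$$

### 4.5 Conclusion

The retrieval region contracts rapidly onto one cycle of period $q$ when $1/\alpha\ge\ln N+C\ln\ln N$. This fails when $\Lambda_0\le1/\alpha\le\ln N-28\ln\ln N$. The turning point defined by this property is thus asymptotic to $1/\ln N$. It lies above the known error-free capacities, and for large $N$ it lies far below the overlap capacity $0.269$. Below it, the relaxation time from a stored pattern is a staircase in $\alpha\ln N$.

These results concern typical samples and initial states correlated with a stored pattern, whereas [3] reports sample averages from arbitrary initial states. Dilution is not treated. Above the turning point we have proved that the relaxation time is unbounded, and that either the total attractor length or the transients are large. We have not proved that a given initial state there has $p>q$. That would require following the dynamics beyond a full cycle of $q$ steps, which is longer than our window.
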